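\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\square$\par\medskip}
\newcommand{\CH}{\mathcal H}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\CW}{\mathcal W}
\newcommand{\kk}{\Bbbk}
\newcommand{\ka}{\kappa}
\newcommand{\del}{\partial}
\newcommand{\St}{St\"ackel}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\begin{center}
{\LARGE\bf Rationality and \St\ separability\\[2mm]
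for bi-Hamiltonian systems}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Falqui and Pedroni proved that bi-Lagrangian foliations of a semisimple
$\omega N$ manifold are separable, and asked which of them admit separation
relations that are affine in suitable Hamiltonians, that is, a \St\ basis.
We show that an analytic bi-Lagrangian foliation without subsystems has a \St\
basis if and only if one nonconstant first integral is a rational expression in
functions of single pairs of separation variables. The basis is then unique up to
a projective transformation. We also classify the separable Hamiltonians that are
polynomial or rational in the momenta, in every degree and every dimension: they
are the rational functions of the integrals of block-triangular \St\ systems.
Examples show that rational cannot be replaced by algebraic, and that the
triangular form cannot be avoided.
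\end{abstract}
\tableofcontents

\section{Introduction}

The Hamilton--Jacobi equations of $n$ independent Hamiltonians $H_1,\dots,H_n$ on a
$2n$-dimensional phase space split into ordinary differential equations when there
are canonical coordinates $(x_i,y_i)$ in which
\begin{equation}\label{sep}
\phi_i(x_i,y_i,H_1,\dots,H_n)=0,\quad i=1,\dots,n,\qquad
\det\left[\frac{\del\phi_i}{\del H_j}\right]\ne0 .
\end{equation}
These are the separation relations \cite{Sk}. If they are affine in the Hamiltonians,
\begin{equation}\label{st}
\sum_{j=1}^n S_{ij}(x_i,y_i)H_j=U_i(x_i,y_i),\qquad \det S\ne0,
\end{equation}
then $(H_1,\dots,H_n)$ is called a \emph{\St\ basis} of the Lagrangian foliation that it
defines. Property \eqref{sep} survives the replacement of the $H_j$ by independent
functions of them, but \eqref{st} does not. So one can ask whether a given separable
foliation has any \St\ basis at all.

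For Hamiltonians quadratic in the momenta the picture is classical. \St\ showed that
orthogonal separation always has the form \eqref{st}. Levi-Civita \cite{LC} wrote the
separability equations for an arbitrary Hamiltonian, and their quadratic solutions,
orthogonal or not, were later described completely, in particular by Benenti and by
Kalnins and Miller; see \cite{Ben,Kal}. The general equations have since been given
several geometric forms, through Nijenhuis and Haantjes operators \cite{FP,TT} and,
recently, through a Poisson-bracket operator \cite{Mar}. These are tests of
separability, and they do not describe the solutions.

The geometric setting of this paper is due to Falqui and Pedroni \cite{FP}. They proved
that on a semisimple $\omega N$ manifold relations \eqref{sep} exist, in
Darboux--Nijenhuis coordinates, exactly when the $H_j$ commute for both Poisson brackets.
They also found a test deciding whether a \emph{given} $n$-tuple is a \St\ basis, and in
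Section~4 of \cite{FP} they raised the problem of characterizing the foliations that admit
one. B\l aszak \cite{Bl} lifted \St\ systems to bi-Hamiltonian systems of
Gel'fand--Zakharevich type. He remarked that all the separable systems known to him take
the form \eqref{st} after a suitable choice of integrals, and suggested that this may
reflect a lack of tools for the other ones. The prevalence of the affine case is noted
again in \cite{MMK}. We show that for large classes of Hamiltonians it is forced.

Call a separable foliation \emph{irreducible} if no proper subset of the pairs
$(x_i,y_i)$ carries a subsystem. The precise definition, and a test that needs no
separation variables, are in Section~\ref{sec:fol}. A \emph{\St\ function} is a function
of a single pair. All data are real or complex analytic.

Our first result (Theorem~\ref{main}) solves the problem of \cite{FP} for irreducible
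foliations with $n\ge2$. Such a foliation has a \St\ basis if and only if it has one
nonconstant first integral that is a rational expression in \St\ functions. The \St\
functions themselves may be arbitrarily transcendental. The basis is unique up to a
constant projective transformation, and every first integral of this kind is a rational
function of it. For such Hamiltonians, then, the hypothesis that gives \eqref{sep} in
\cite{FP} already gives \eqref{st}.

Our second result (Theorem~\ref{mom}) needs no irreducibility. Let a single Hamiltonian
$H(x,y)$ be rational in the momenta, with coefficients meromorphic in all the positions,
and let it depend on every momentum. It satisfies the Levi-Civita equations if and only
if it is a rational function of integrals $K_1,\dots,K_n$ defined by
\begin{equation}\label{tri}
\sum_{j\in I_s}S_{ij}(x_i,y_i;K_{<s})\,K_j=U_i(x_i,y_i;K_{<s}),\qquad i\in I_s,\quad s=1,\dots,r .
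\end{equation}
Here $I_1,\dots,I_r$ is a partition of $\{1,\dots,n\}$, the symbol $K_{<s}$ stands for the
integrals of the earlier blocks, and the coefficients are rational in $y_i$ and $K_{<s}$.
An irreducible system has just one block. To our knowledge, the solutions of the
Levi-Civita equations had not been classified beyond degree two.

Both results rest on a birational statement (Theorem~\ref{one}): a general system of
equations that has a single solution and no subsystem is a linear system in suitable
coordinates. For equations with prescribed Newton polytopes this is the theorem of
Esterov and Gusev \cite{EG}. We need it for arbitrary spaces of rational functions, and
our proof is different. A classical antecedent is the theorem of Enriques \cite{En} that an
algebraic system of irreducible curves on a surface, of dimension $n\ge2$ and with one
member through $n$ general points, is linear. It corresponds to the case in which all
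the relations \eqref{sep} are copies of one algebraic curve.

The plan is the following. Section~\ref{sec:fol} collects the preliminaries on separable
foliations, and Section~\ref{sec:one} proves the birational statement.
Section~\ref{sec:st} treats the existence and uniqueness of \St\ bases, and
Section~\ref{sec:mom} the Hamiltonians rational in the momenta. Section~\ref{sec:ex}
contains two examples showing that the hypotheses are needed.

\section{Separable foliations on $\omega N$ manifolds}\label{sec:fol}

An $\omega N$ manifold carries two compatible Poisson tensors $P$ and $P'$, with
$P=\omega^{-1}$ nondegenerate. It is semisimple if $N=P'P^{-1}$ has $n$ distinct
eigenvalues $\lambda_1,\dots,\lambda_n$, where $2n$ is the dimension. Darboux--Nijenhuis
(DN) coordinates are canonical coordinates with $N^*dx_i=\lambda_idx_i$ and
$N^*dy_i=\lambda_idy_i$. We recall two facts from \cite{FP}.
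\begin{itemize}
\item A function depends on $(x_i,y_i)$ alone if and only if $N^*df=\lambda_i\,df$. So
the notion of \St\ function is intrinsic.
\item For $n$ independent functions the following are equivalent: they are separable in
DN coordinates; they commute for both brackets; their level sets are Lagrangian with
$N$-invariant tangent spaces. The foliation is then called \emph{bi-Lagrangian}.
\end{itemize}

We work over $\kk=\mathbb R$ or $\mathbb C$, in an analytic DN chart
$\Sigma_1\times\dots\times\Sigma_n$, where each $\Sigma_i\subset\kk^2$ is a product of
intervals or discs. \emph{Meromorphic} means a quotient of analytic functions, and $f\neq0$
means that $f$ does not vanish identically. \St\ bases are allowed to be meromorphic, so
they are regular away from a proper analytic subset.

Let $\CH$ be a bi-Lagrangian foliation. Its tangent space meets each eigenplane of $N$ in
a line. After replacing some pairs $(x_i,y_i)$ with $(y_i,-x_i)$, it is spanned by
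\begin{equation}\label{v}
v_i=\del_{x_i}+R_i\,\del_{y_i},\qquad i=1,\dots,n,
\end{equation}
with meromorphic slopes $R_i$. Integrability says that the $v_i$ commute, that is,
\begin{equation}\label{LC}
v_j(R_i)=0\qquad\text{for } j\ne i .
\end{equation}
If $H$ is a first integral with $H_{y_i}\ne0$, then $R_i=-H_{x_i}/H_{y_i}$. With this
substitution \eqref{LC} becomes the system of Levi-Civita equations for $H$.

\subsection{Subsystems and the control matrix}

\begin{defi}
A set $J\subset\{1,\dots,n\}$ is \emph{closed} if $\del R_i/\del y_l=0$ for all $i\in J$ and
$l\notin J$. The foliation is \emph{irreducible} if no nonempty proper subset is closed.
\end{defi}
By \eqref{LC}, the slopes indexed by a closed set $J$ do not depend on the $x_l$ with
$l\notin J$ either. They define a separable foliation of $\prod_{i\in J}\Sigma_i$, which we
call a subsystem.

Let $H_1,\dots,H_n$ define $\CH$, and let $X_{H_j}$ be their Hamiltonian vector fields.
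The control matrix $F$ of \cite{FP} is defined by $N^*dH_i=\sum_jF_{ij}dH_j$. It detects
irreducibility in any coordinates.

\begin{prop}\label{test}
$\CH$ is irreducible if and only if, at a general point, the matrices
$F,X_{H_1}(F),\dots,X_{H_n}(F)$ have no nontrivial common invariant subspace.
\end{prop}
\begin{pf}
Write $\eta_i=dy_i-R_idx_i=\sum_jT_{ij}dH_j$. Then $F=T^{-1}\Lambda T$, where
$\Lambda=\mathrm{diag}(\lambda_i)$. By \eqref{LC}, the Lie derivative of $\eta_i$ along $v_k$
is $\delta_{ik}\sum_l(\del R_i/\del y_l)\eta_l$. Hence $v_k(T)=A_kT$, where the $k$-th row of
$A_k$ is $(\del R_k/\del y_l)_l$ and the other rows vanish. So
\[
v_k(F)=T^{-1}\bigl(v_k(\Lambda)+[\Lambda,A_k]\bigr)T .
\]
An $F$-invariant space of row vectors is spanned by the rows of $T$ indexed by some set $J$.
It is invariant under all the $v_k(F)$ exactly when
$(\lambda_k-\lambda_l)\,\del R_k/\del y_l=0$ for $k\in J$ and $l\notin J$. Finally, the $v_k$
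and the $X_{H_j}$ span the same distribution.
\end{pf}

\subsection{Fields of \St\ functions}

For each $i$ fix a field $\CF_i\supset\kk$ of meromorphic functions on $\Sigma_i$, stable
under $\del_{x_i}$ and $\del_{y_i}$. The main choice is the field of all meromorphic functions
on $\Sigma_i$. Others are $\kk(x_i,y_i)$ and $\kk(x_i,e^{y_i})$. Let $\CF_J$ be the field
generated by the $\CF_i$ with $i\in J$, and let $\CF$ be generated by all of them. Thus $\CF$
consists of the rational expressions in the chosen \St\ functions.

All fields in this paper have characteristic zero, and $AB$ denotes the compositum of $A$ and
$B$. An extension $E/\ka$ is regular if $\ka$ is algebraically closed in $E$. For instance,
every field is regular over the constants of a set of derivations. We use the standard
properties of linear disjointness \cite[Ch.~VIII]{Lang}, in particular these two.
\begin{itemize}
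\item[(L1)] If $\ka\subset B\subset C$, then $A$ and $C$ are linearly disjoint over $\ka$ if and
only if $A$ and $B$ are linearly disjoint over $\ka$, and $AB$ and $C$ are linearly disjoint
over $B$.
\item[(L2)] A regular extension of $\ka$ is linearly disjoint from every extension that is
algebraically independent of it, in particular from every algebraic extension.
\end{itemize}
The next lemma is also standard.

\begin{lem}\label{const}
Let $E$ be a field with a set of derivations, $C$ its field of constants, and $A\subset E$ a
subfield stable under the derivations. Then $A$ and $C$ are linearly disjoint over $A\cap C$.
If $E=AB$ for a field $B$ with $A\cap C\subset B\subset C$, then $B=C$.
\end{lem}
\begin{pf}
Suppose that $c_\alpha\in C$ are independent over $A\cap C$, and take a shortest relation
$\sum a_\alpha c_\alpha=0$ over $A$, with $a_1=1$. Differentiation gives a shorter one, so all
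the $a_\alpha$ are constants, a contradiction. For the second claim, (L1) shows that $AB$ and $C$
are linearly disjoint over $B$, while $C\subset AB$.
\end{pf}
In particular the $\CF_i$ are regular and linearly disjoint over $\kk$, and $\CF_J$ consists of
the elements of $\CF$ that depend only on the pairs indexed by $J$.

\section{Systems of equations with one solution}\label{sec:one}

This section is purely algebraic. Here and in Section~\ref{sec:st}, $d$ denotes the K\"ahler
differential. Elements of a field are algebraically independent exactly when their K\"ahler
differentials are linearly independent.

Let $\CK/\ka$ be a finitely generated regular extension of transcendence degree $m\ge2$. Let
$L_1,\dots,L_m\subset\CK$ be finite-dimensional $\ka$-subspaces containing $1$, and let
$W_i\subset\Omega_{\CK/\ka}$ be the $\CK$-span of $dL_i$. By analogy with \cite{EG}, we call the
tuple \emph{essential} if
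\begin{equation}\label{ess}
\dim\sum_{i\in I}W_i>|I|\qquad\text{for every nonempty proper } I\subset\{1,\dots,m\}.
\end{equation}
Let $X$ be a smooth affine model of $\CK$ on which the $L_i$ are regular. Regard
$\mathbf L=L_1\times\dots\times L_m$ as an affine space, and put
\[
\CW=\{(\xi,f)\in X\times\mathbf L\mid f_1(\xi)=\dots=f_m(\xi)=0\}.
\]
We say that the tuple \emph{has one solution} if the projection $\CW\to\mathbf L$ is
birational. Shrinking $X$ does not affect this property.

\begin{theorem}\label{one}
Let $(L_1,\dots,L_m)$ be essential and have one solution. Then there are
$K_1,\dots,K_m$ with $\CK=\ka(K_1,\dots,K_m)$, and $c_1,\dots,c_m\in\CK^*$, such that
\[
c_iL_i\subset\langle1,K_1,\dots,K_m\rangle_\ka,\qquad i=1,\dots,m .
\]
The $K_j$ are unique up to the action of $PGL(m+1,\ka)$.
\end{theorem}
\begin{pf}
Choose a basis $g_{i0}=1,g_{i1},\dots$ of $L_i$ and write
$f_i=\sum_\alpha f_{i\alpha}g_{i\alpha}$. On $\CW$ we have
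$f_{i0}=-\sum_{\alpha\ge1}f_{i\alpha}g_{i\alpha}$. This gives an inclusion of polynomial rings
\[
A=\ka[f_{i\alpha}:\alpha\ge0]\ \subset\ B=\CK[f_{i\alpha}:\alpha\ge1].
\]
It preserves the degree in each $f_i$, and the two rings have the same fraction field. Shrink
$X$ so that its cotangent bundle is trivial, and put
\[
w_i=\sum_\alpha f_{i\alpha}\,dg_{i\alpha},\qquad \Delta=\det(w_1,\dots,w_m)\in B .
\]
The polynomial $\Delta$ is linear in each $f_i$, and $\CW\to\mathbf L$ is \'etale where
$\Delta\ne0$.

\smallskip\noindent\emph{Step 1: $\Delta$ is irreducible in $B$.}
Rado's theorem \cite{Rado} says that a finite family of subspaces has linearly independent
representatives if, for each $s$, any $s$ of them span at least $s$ dimensions. Let $i\ne j$.
By \eqref{ess}, the theorem applies to the family obtained by replacing $W_j$ with a second copy
of $W_i$, and likewise with $i$ and $j$ exchanged. Therefore:
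\begin{quote}
$(*)$ for general $w_k\in W_k$, $k\ne i,j$, the quotient of $\Omega_{\CK/\ka}$ by the $w_k$ is a
plane, and both $W_i$ and $W_j$ map onto it.
\end{quote}
So $\Delta$ has rank two as a bilinear form in $(f_i,f_j)$. In a nontrivial factorization of
$\Delta$, the two factors would be multilinear in complementary sets of the $f_k$. The rank
would then be one for $i$ and $j$ in different sets.

\smallskip\noindent\emph{Step 2: homogeneous coordinates.}
Let $k_0,\dots,k_s\in\CK^*$, and write $[k_0:\dots:k_s]=[P_0:\dots:P_s]$, where the $P_a\in A$
have no common factor. We claim that
\begin{equation}\label{hom}
P_a=c\,k_a\,\Delta^e\qquad\text{for some } c\in\CK^*\text{ and } e\ge0 .
\end{equation}
Indeed $P_a=k_aQ$ with $Q=P_0/k_0\in B$. Shrink $X$ so that $Q$ and the $k_a$ are regular on
$\CW$. The common zeros of the $P_a$ have codimension at least two in $\mathbf L$. The same holds
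for their preimage in $\CW\setminus\{\Delta=0\}$, where the projection is \'etale. This preimage
contains the zeros of $Q$ there, so $Q$ has none. Thus $Q$ divides a power of $\Delta$, and
Step~1 gives \eqref{hom}.

Note that the $P_a$ have the same degree $e$ in every $f_i$, and that $e=0$ only if all the
ratios $k_a/k_b$ lie in $\ka$.

\smallskip\noindent\emph{Step 3: $e=1$ for the basis $(g_{j\alpha})_\alpha$ of $L_j$.}
Let $\ka'$ be the algebraic closure of the field generated over $\ka$ by the coefficients of the
$f_i$ with $i\ne j$. Consider the image of the set $\{f_i=0,\ i\ne j\}\subset X_{\ka'}$ under the
map $[g_{j0}:g_{j1}:\cdots]$. It is constructible, and a general hyperplane $f_j=0$ meets it in
exactly one point. So its closure is the union of a line and a finite set. The intersection of a
fixed line with the hyperplane $f_j=0$ has homogeneous coordinates linear in $f_j$. The
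$P_\alpha$ still have no common factor in $\ka'[f_j]$, hence $e\le1$. Since $L_j\ne\ka$, we have
$e=1$.

\smallskip\noindent\emph{Step 4: the linear coordinates.}
Put
\[
V=\{k\in\CK\mid k\Delta\in A\}.
\]
This $\ka$-space has finite dimension, because the polynomials $k\Delta$ are multilinear. By
Step~3 it contains a nonzero multiple of each $L_j$. The $g_{i\alpha}$ generate $\CK$, since $A$
and $B$ have the same fraction field. So $V$ defines a birational map $\Phi$ from $X$ onto an
$m$-dimensional variety $Y\subset\mathbb P(V^*)$ that lies in no hyperplane. We show that $Y$ is
linear. For this we may extend $\ka$ to its algebraic closure and assume that $\Phi$ is an
embedding.

Take a general point $(\xi,f)\in\CW$, and let $u_1,\dots,u_m$ be the basis of $T_\xi X$ dual to
$w_1,\dots,w_m$. Replace $f_j$ with $f_j-\tau$. The solution $\xi(\tau)$ has velocity $u_j$ at
$\tau=0$. The homogeneous coordinates of $\Phi(\xi(\tau))$ are the polynomials $k\Delta\in A$,
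which are affine in $\tau$. So $\Phi(\xi(\tau))$ runs along a line, and the second fundamental
form of $Y$ satisfies $\mathrm{II}(u_j,u_j)=0$.

Now let $i\ne j$, and vary $f_i$ while keeping $\xi$ and the other $f_k$ fixed. By $(*)$, the
direction of $u_j$ fills a dense set of directions in the fixed plane $\langle u_i,u_j\rangle$.
So $\mathrm{II}$ vanishes on this plane, and $\mathrm{II}(u_i,u_j)=0$. Hence $\mathrm{II}=0$ at
a general point. The embedded tangent space of $Y$ is then constant, so $Y=\mathbb P(V^*)$ and
$\dim V=m+1$. If $k_0,\dots,k_m$ is a basis of $V$, the functions $K_j=k_j/k_0$ have the required
properties.

For uniqueness, let $K'_1,\dots,K'_m$ be another such tuple. The equations $f_i=0$ become $m$
independent linear equations for $[1:K_1':\dots:K_m']$, and Cramer's rule solves them by
multilinear polynomials in $f$. So $e=1$ in \eqref{hom}, and
$c\,\langle1,K'_1,\dots,K'_m\rangle\subset V$ for some $c\in\CK^*$. The two spaces have the same
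dimension, so they are equal.
\end{pf}

\section{\St\ separability on $\omega N$ manifolds}\label{sec:st}

We return to a bi-Lagrangian foliation $\CH$, and denote by $\CK$ the field of its first
integrals that lie in $\CF$. The proof of the following theorem occupies this section.

\begin{theorem}\label{main}
Let $\CH$ be irreducible and $n\ge2$. The following statements are equivalent:
\begin{itemize}
\item[a)] $\CH$ has a \St\ basis with $S_{ij},U_i\in\CF_i$;
\item[b)] $\CH$ has a nonconstant first integral in $\CF$;
\item[c)] the slopes $R_1,\dots,R_n$ lie in $\CF$.
\end{itemize}
If they hold, then every such basis $(K_1,\dots,K_n)$ satisfies $\CK=\kk(K_1,\dots,K_n)$, and
any two such bases differ by an element of $PGL(n+1,\kk)$.
\end{theorem}

The main implication is c)$\Rightarrow$a). We prove it relative to a subsystem, because this
form is needed in Section~\ref{sec:mom}.

\begin{prop}\label{rel}
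Suppose that all the slopes lie in $\CF$. Let $J$ be maximal among the proper closed sets, let
$I$ be its complement, and assume that $m=|I|\ge2$. Put $\ka=\CK\cap\CF_J$. Then there are
$K_j\in\CK$, $j\in I$, such that $\CK=\ka(K_j:j\in I)$ and
\begin{equation}\label{strel}
\sum_{j\in I}S_{ij}K_j=U_i,\qquad S_{ij},U_i\in\ka\CF_i,\qquad i\in I .
\end{equation}
The matrices $[S_{ij}]$ and $[\del K_j/\del y_i]$, with $i,j\in I$, are invertible.
\end{prop}

Until the end of its proof we keep these hypotheses, and number the indices so that
$I=\{1,\dots,m\}$. Put $G_i=\ka\CF_i$ and $G=\ka\CF_I$. The fields $G_1,\dots,G_m$ are regular
and linearly disjoint over $\ka$. We write $\widehat G_i$ for the compositum of the $G_l$ with
$l\ne i$.

The field $\CF_J$ is stable under the $v_j$ with $j\in J$, and its constants are $\ka$. By
Lemma~\ref{const}, the constants of these derivations in $\CF$ form the field $G$. Hence
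$\CK\subset G$ and $R_1,\dots,R_m\in G$. By the maximality of $J$, neither $J\cup\{i\}$ nor the
complement of $\{i\}$ is closed, for $i\in I$. Thus
\begin{equation}\label{dep}
R_i\notin G_i,\qquad\text{and}\qquad \del R_l/\del y_i\ne0\ \text{ for some } l\in I\setminus\{i\}.
\end{equation}

\subsection{The field of first integrals}

Functionally dependent functions can be algebraically independent, so there is no evident bound
on the transcendence degree of $\CK$. We obtain one by a dimension count, modelled on Siegel's
count for meromorphic functions on a compact manifold \cite{Sie}.

\begin{lem}\label{count}
Let $i\in I$. Any two elements $h_1,h_2\in G$ annihilated by $v_i$ are algebraically dependent
over $\widehat G_i$.
\end{lem}
\begin{pf}
Write $h_1=P_1/P_0$, $h_2=P_2/P_0$ and $R_i=P_3/P_0$, with $P_a\in B\otimes_\kk\CF_i$, where
$B\subset\widehat G_i$ is a finitely generated extension of $\ka$. Evaluating the second factor
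at a general point $p\in\Sigma_i$ gives $P_0(p)\ne0$ and an element $R_i(p)\in B$.

We can choose $p$ so that $t=R_i(p)$ is not in $\ka$. Otherwise $R_i$ would be annihilated by
every $\ka$-derivation of $B$, extended by zero on $\CF_i$. Lemma~\ref{const} would then give
$R_i\in G_i$, against \eqref{dep}. Since $B/\ka$ is regular, $t$ is part of a transcendence basis
$t_1=t,t_2,\dots,t_r$ of $B/\ka$.

Expand in Taylor series at $p$, in the ring $B[[x,y]]$, where $(x,y)$ is $(x_i,y_i)$ centred at
$p$. There is a finite-dimensional $\ka$-space $A_1\subset B$ containing $1,t_1,\dots,t_r$ and all
the Taylor coefficients of the $P_a$. Let $A_q$ be spanned by the products of $q$ elements of
$A_1$. The Hilbert function gives $\dim A_q\le Cq^r$ for a constant $C$. Let $V_q$ be the
$\ka$-span of the monomials of degree at most $q$ in $t_1,\dots,t_r,h_1,h_2$.

Take a nonzero $h\in V_q$, and let $k$ be its order at $p$. Since $v_ih=0$, the lowest
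homogeneous part of $h$ is annihilated by $\del_x+t\,\del_y$. So the lowest part of $P_0^qh$ is
$c\,(y-tx)^k$ with $c\ne0$. All the Taylor coefficients of $P_0^qh$ lie in $A_{2q}$, hence
$c,ct,\dots,ct^k\in A_{2q}$. Multiplying these by the monomials $t_2^{e_2}\cdots t_r^{e_r}$ with
$0\le e_j<q$, we get $(k+1)q^{r-1}$ linearly independent elements of $A_{(r+1)q}$. Therefore
\[
k+1\le C(r+1)^rq .
\]
Filter $V_q$ by the order at $p$. The map $h\mapsto c$ embeds each graded piece in $A_{2q}$, so
$\dim V_q=O(q^{r+1})$. If $h_1,h_2$ were algebraically independent over $B$, this dimension would
be $\binom{q+r+2}{r+2}$.
\end{pf}

By linear disjointness, $\Omega_{G/\ka}=\Omega_1\oplus\dots\oplus\Omega_m$, where $\Omega_i$ is the
$G$-span of $dG_i$. Let $\Theta$ be the $G$-span of $d\CK$, and put $\Theta_i=\Theta\cap\Omega_i$.

\begin{lem}\label{lines}
We have $\Theta=\Theta_1\oplus\dots\oplus\Theta_m$ and $\dim\Theta_i=1$. In particular
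$\trdeg\CK/\ka=m$. Every nonzero $\theta\in\Theta_i$ satisfies
\begin{equation}\label{slope}
\theta(\del_{y_i})\ne0,\qquad R_i=-\theta(\del_{x_i})/\theta(\del_{y_i}),
\qquad \theta\notin\Omega_{G_i/\ka}.
\end{equation}
\end{lem}
\begin{pf}
Let $C_i\subset G$ be the kernel of $v_i$, and let $E_i=\bigcap_{l\ne i}C_l$. Then $E_i$ contains
$\CK G_i$ and $R_i$. It is stable under $v_i$, with constants $\CK$. So $E_i$ and $C_i$ are
linearly disjoint over $\CK$. Since $C_i$ contains every $E_l$ with $l\ne i$, the fields
$E_1,\dots,E_m$ are linearly disjoint over $\CK$. Moreover $G=(\CK G_i)C_i$, so (L1) gives
$E_i=\CK G_i$.

It follows that
\[
\Omega_{G/\ka}/\Theta=\Omega_{G/\CK}=\bigoplus_i G\otimes_{E_i}\Omega_{E_i/\CK},
\]
and $\Omega_i$ maps into the $i$-th summand. So the components of an element of $\Theta$ lie in
$\Theta$, and $\Theta=\bigoplus\Theta_i$. The dimension of $\Theta_i$ equals
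$\trdeg\CK\widehat G_i/\widehat G_i$, which is at most one by Lemma~\ref{count}.

By \eqref{dep}, some $R_l\in\CK G_l$ with $l\ne i$ depends on $y_i$. Hence some $h\in\CK$ depends
on $y_i$. The $i$-th component of $dh$ spans $\Theta_i$ and does not vanish on $\del_{y_i}$. The
formula for $R_i$ holds because $\Theta$ annihilates $v_i$. If $\theta$ were in
$\Omega_{G_i/\ka}$, this formula would give $R_i\in G_i$.
\end{pf}

\subsection{The separation relations}

Choose finitely generated extensions $G_i'\subset G_i$ of $\ka$ whose compositum $G'$ contains a
transcendence basis of $\CK/\ka$, and put $\CK'=\CK\cap G'$. This is a finitely generated regular
extension of $\ka$ of transcendence degree $m$, and $G'$ is regular over it. Since $d\CK'$ spans
$\Theta$, Lemma~\ref{lines} gives
\begin{equation}\label{codim}
\trdeg\CK'G_i'/G_i'=m-1 .
\end{equation}

\begin{lem}\label{princ}
The kernel of the multiplication map $G_i'\otimes_\ka\CK'\to G'$ is a principal ideal.
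\end{lem}
\begin{pf}
Let $X$ and $T_i$ be smooth projective models of $\CK'$ and $G_i'$ over $\ka$. A regular 1-form on
$X$ pulls back to a regular 1-form on $T_1\times\dots\times T_m$. The latter is a sum of regular
forms $\omega_i$ on the factors. Each $\omega_i$ lies in both $\Theta_i$ and $\Omega_{G_i/\ka}$,
so it vanishes by \eqref{slope}. Thus $X$ has no regular 1-forms, and Hodge symmetry gives
$H^1(X,\mathcal O_X)=0$.

Next, $X$ has a $\ka$-point. Indeed, the coordinate ring of an affine open subset lies in a ring
$\ka[s_1,\dots,s_q][1/e]$ with $s_1,\dots,s_q\in\CF_I$. As $\ka$ and $\CF_I$ are linearly disjoint
over $\kk$, evaluating the $s_a$ at a general point of $\prod_{i\in I}\Sigma_i$ gives a
$\ka$-homomorphism from this ring to $\ka$.

Because of the $\ka$-point, $\Pic(X_E)$ is the group of $E$-points of the Picard scheme of $X$,
for every field $E\supset\ka$. The tangent space of this scheme is $H^1(X,\mathcal O_X)=0$, so the
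scheme is \'etale; see \cite{Kl} for these facts. Since $G_i'/\ka$ is regular, we get
$\Pic(X_{G_i'})=\Pic(X)$.

By \eqref{codim}, the kernel in question defines a prime divisor of $X_{G_i'}$. This divisor is
the zero scheme of a section of a line bundle coming from $X$. Trivializing the bundle at the
generic point of $X$ turns the section into a generator of the kernel.
\end{pf}

Write a generator as
\[
\phi_i=\sum_\alpha s_{i\alpha}\otimes g_{i\alpha},
\]
where both the $s_{i\alpha}\in G_i'$ and the $g_{i\alpha}\in\CK'$ are linearly independent over
$\ka$. We may assume that $g_{i0}=1$. Let $L_i\subset\CK'$ be the $\ka$-span of the
$g_{i\alpha}$. The identities $\sum_\alpha s_{i\alpha}g_{i\alpha}=0$ are the separation relations
that we are going to linearize.

\begin{lem}\label{apply}
The tuple $(L_1,\dots,L_m)$ has one solution and is essential. Moreover
$\theta_i=\sum_\alpha s_{i\alpha}\,dg_{i\alpha}$ spans $\Theta_i$.
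\end{lem}
\begin{pf}
Choose a smooth projective model $X$ of $\CK'$ on which each $L_i$ defines a morphism. Then the
$g_{i\alpha}$ correspond to sections $\sigma_{i\alpha}$, without common zeros, of a line bundle
$\mathcal L_i$.

Consider coefficient vectors $a_i=(a_{i\alpha})_\alpha$ in some extension of $\ka$, with the
following property: the entries of each $a_i$ are linearly independent over the algebraic closure
of $\ka(a_1,\dots,a_{i-1})$. The section $\sum_\alpha a_{i\alpha}\sigma_{i\alpha}$ then vanishes at
no point defined over that closure. So cutting a closed subset of $X$ by these sections, one
after another, lowers the dimension at each step. Hence their common zero scheme $Z(a)$ is finite
and misses every proper closed subset of $X$. Its length is the intersection number
$\mathcal L_1\cdots\mathcal L_m$.

Vectors of indeterminates have the above property. By (L2), so do the vectors $s_i$. Since $Z(s)$
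lies over the generic point of $X$,
\[
Z(s)=\Spec\ (G'\otimes_\ka\CK')/(\phi_1,\dots,\phi_m).
\]
This ring is a localization of the tensor product over $\CK'$ of the rings
$(G_i'\otimes_\ka\CK')/(\phi_i)$. They are subrings of $G'$, which is regular over $\CK'$, so
their tensor product is a domain. Thus the ring of $Z(s)$ is a domain, finite over $G'$, and
multiplication maps it onto $G'$. It is therefore equal to $G'$. So $Z(s)$ is one reduced point,
and $\mathcal L_1\cdots\mathcal L_m=1$. For indeterminate coefficients this says that the tuple
has one solution.

Since $Z(s)$ is reduced, the forms $\theta_1,\dots,\theta_m$ are linearly independent. Also
$\theta_i=-\sum_\alpha g_{i\alpha}\,ds_{i\alpha}$ lies in $\Omega_i$, so it spans $\Theta_i$.

Suppose that \eqref{ess} fails for a nonempty proper $I'\subset I$. Then the $dg_{i\alpha}$ with
$i\in I'$ all lie in $\bigoplus_{i\in I'}\Theta_i$. So these $g_{i\alpha}$ do not depend on the
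$y_l$ with $l\in I\setminus I'$. By \eqref{slope}, neither do the slopes
\[
R_i=-\frac{\sum_\alpha g_{i\alpha}\,\del_{x_i}s_{i\alpha}}{\sum_\alpha g_{i\alpha}\,\del_{y_i}s_{i\alpha}},
\qquad i\in I' .
\]
Then $J\cup I'$ is closed, against the maximality of $J$.
\end{pf}

It remains to pass from $\CK'$ to the whole field $\CK$.

\begin{lem}\label{gen}
Let $K_1,\dots,K_m\in\CK$ be algebraically independent over $\ka$ and satisfy relations
\eqref{strel} with $\det S\ne0$. Then $\CK=\ka(K_1,\dots,K_m)$.
\end{lem}
\begin{pf}
Put $\CK_0=\ka(K_1,\dots,K_m)$ and take $h\in\CK$. By Lemma~\ref{lines}, $h$ is algebraic over
$\CK_0$. Scale each relation so that one of its coefficients is $1$. Choose finitely generated
$G_i'\subset G_i$ containing the $S_{ij}$ and $U_i$, with $h$ in their compositum $G'$. Let $T_i$
be a smooth affine model of $G_i'$ on which these coefficients are regular.

The morphism $[S_{i1}:\dots:S_{im}:U_i]$ from $T_i$ to $\mathbb P^m$ has an image of dimension at
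least two. Otherwise the nonzero form
\[
\sum_jS_{ij}\,dK_j=dU_i-\sum_jK_j\,dS_{ij}\in\Theta_i
\]
would be a multiple of $dt$ for some $t\in G_i$, against \eqref{slope}. Bertini's theorem
\cite[Th.~6.3]{Jou} says that, for such a morphism from a geometrically integral variety, the
preimage of the generic hyperplane is geometrically integral. Thus
$\CK_0[T_i]/(\sum_jS_{ij}K_j-U_i)$ is geometrically integral over $\CK_0$.

The tensor product over $\CK_0$ of these $m$ rings is then geometrically integral too. It maps to
$G'$, so $\det S$ is nonzero in it. After inverting $\det S$ and solving for the $K_j$, it becomes
a localization of $\ka[T_1\times\dots\times T_m]$. Its fraction field is therefore $G'$. So
$G'/\CK_0$ is regular, and $h\in\CK_0$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{rel}]
By Lemma~\ref{apply} and Theorem~\ref{one}, we have $\CK'=\ka(K_1,\dots,K_m)$, and each
$c_ig_{i\alpha}$ is an affine function of the $K_j$ over $\ka$. Hence
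\begin{equation}\label{lin}
(1\otimes c_i)\,\phi_i=\sum_jS_{ij}\otimes K_j-U_i\otimes1
\end{equation}
with $S_{ij},U_i\in G_i'$, which gives \eqref{strel}. Differentiating the second factors, we get
$\sum_jS_{ij}\,dK_j=c_i\theta_i$. By \eqref{slope}, the matrix
$\bigl[\sum_jS_{ij}\,\del K_j/\del y_l\bigr]$ is then diagonal and invertible. So both matrices
in the statement are invertible, and Lemma~\ref{gen} finishes the proof.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
Cramer's rule gives a)$\Rightarrow$b). Let $H\in\CF$ be a nonconstant first integral. If
$H_{y_l}=0$, then $H_{x_l}=0$ as well. So the set of $i$ with $H_{y_i}\ne0$ is nonempty, and the
formula $R_i=-H_{x_i}/H_{y_i}$ shows that it is closed. It therefore contains every index, and c)
follows. Proposition~\ref{rel}, with $J=\emptyset$ and $\ka=\kk$, gives c)$\Rightarrow$a). Every
\St\ basis generates $\CK$ by Lemma~\ref{gen}.

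For uniqueness, let $K$ be the basis constructed above and $\widetilde K$ another one. Let
$\ell_i,\tilde\ell_i\in\CF_i\otimes_\kk\CK$ be their $i$-th relations, written as in \eqref{lin}.
This ring is the localization of the polynomial ring $\CF_i[K]$ at the nonzero elements of
$\kk[K]$. Irreducible polynomials over $\kk$ stay irreducible over the regular extension $\CF_i$,
so its units have the form $s\otimes c$.

The kernel of the multiplication map $\CF_i\otimes_\kk\CK\to\CF$ is a prime ideal of height one,
by Lemma~\ref{lines}. It contains the prime element $\ell_i$, so it is generated by $\ell_i$. For
the same reason it is generated by $\tilde\ell_i$. Hence $\tilde\ell_i=(s\otimes c)\,\phi_i$ for
some nonzero $s$ and $c$. As the $s_{i\alpha}$ are linearly independent, this gives
$cL_i\subset\langle1,\widetilde K_1,\dots,\widetilde K_n\rangle$. The uniqueness statement of
Theorem~\ref{one} now applies.
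\end{pf}

\begin{remark}\rm
The theorem keeps the coefficients in the fields $\CF_i$ from which one starts. For instance, if
one Hamiltonian of an irreducible system is rational in the DN coordinates, then the separation
curves are algebraic plane curves, and they move in linear systems.
\end{remark}

\begin{remark}\rm
For the Gel'fand--Zakharevich systems of \cite[Section~7]{FP}, the coefficients of the Casimirs
form a \St\ basis only when their second derivatives along the transversal vector fields vanish.
Suppose that the foliation is irreducible, and that one nonconstant coefficient is rational in
\St\ functions on the symplectic leaf. Then Theorem~\ref{main} provides a \St\ basis with no
condition on these derivatives.
\end{remark}

\section{Hamiltonians rational in the momenta}\label{sec:mom}

A cotangent bundle $T^*Q$ becomes an $\omega N$ manifold when $Q$ carries a Nijenhuis tensor. If
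the eigenvalues of this tensor are distinct and independent, they and their conjugate momenta
are DN coordinates \cite{FP}. In this setting, being polynomial or rational in the $y_i$ is an
intrinsic property. The coefficients depend on all the positions at once, so it is not evident
that Theorem~\ref{main} applies. We show that it does, and we also remove the irreducibility
assumption.

Let $x$ range over a product of intervals or discs. Let $\CM$ be the field of meromorphic
functions of $x$, and $\CM_i$ that of meromorphic functions of $x_i$. In this section
\[
\CR=\CM(y_1,\dots,y_n),\qquad \CF_i=\CM_i(y_i).
\]

\begin{theorem}\label{mom}
Let $H\in\CR$ satisfy the Levi-Civita equations, with $H_{y_i}\ne0$ for all $i$. Let
$\emptyset=J_0\subset\dots\subset J_r=\{1,\dots,n\}$ be a maximal chain of closed sets, and put
$I_s=J_s\setminus J_{s-1}$. Then the foliation \eqref{v} has first integrals
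$K_1,\dots,K_n\in\CR$, with $\det[\del K_j/\del y_i]\ne0$, such that:
\begin{enumerate}
\item relations \eqref{tri} hold, each block $[S_{ij}]_{i,j\in I_s}$ is invertible, and
$S_{ij},U_i$ are rational in $y_i$ and $K_{<s}=(K_l)_{l\in J_{s-1}}$ with coefficients in $\CM_i$;
\item every first integral of the foliation that is rational in the momenta, $H$ included, is a
rational function of $K_1,\dots,K_n$ with constant coefficients.
\end{enumerate}
Conversely, if functions $K_j$ with $\det[\del K_j/\del y_i]\ne0$ satisfy relations as in 1, then
every rational function of them lies in $\CR$ and is separable in $(x,y)$.
\end{theorem}

Let $\CK$ now denote the field of all first integrals in $\CR$. The main point is to prove that
$\CK\subset\CF$, so that this notation agrees with the previous one.

\begin{lem}\label{alg}
The fields $\CK$ and $\CM$ are linearly disjoint over $\kk$, and $\CK$ is finitely generated of
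transcendence degree $n$.
\end{lem}
\begin{pf}
The field $\CM$ is stable under the $v_i$, with constants $\kk$, so Lemma~\ref{const} gives the
first claim. Since $\CK\CM\subset\CM(y)$, it follows that $\CK$ is finitely generated, of
transcendence degree at most $n$.

Fix a general point $(a,b)$. Near it, let $Y_i$ be the first integral that equals $y_i$ on $x=a$.
The flow of $v_i$ changes only the pair $(x_i,y_i)$, and the other flows do not change $y_i$. So
following $v_i$ until $x_i=a_i$ replaces $(x_i,y_i)$ with $(a_i,Y_i)$, and
\[
H\big|_{x_i=a_i,\ y_i=Y_i}=H .
\]
Since $H|_{x_i=a_i}$ is a nonconstant rational function of $y_i$, the germ $Y_i$ is algebraic over
$\CR$. By Lemma~\ref{const}, applied in the field of meromorphic germs, it is algebraic over
$\CK$. The $Y_i$ are independent, so $\trdeg\CK/\kk=n$.
\end{pf}

We will restrict functions to slices $\{x_j=a_j,\ j\in I\}$, using the following observation. Let
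$E\subset\CR$ be a field annihilated by the $v_j$ with $j\in I$. Suppose that it is finitely
generated over a field of functions independent of these $x_j$. Then \emph{restriction to a
general slice is an embedding of $E$}. Indeed, on a general slice the generators and the slopes
are defined, so restriction is a homomorphism on the ring generated. It is injective, because a
function annihilated by the $v_j$ that vanishes on a transversal slice vanishes identically. So it
extends to the fraction field.

\begin{prop}\label{split}
Every first integral that is rational in the momenta belongs to $\CF$.
\end{prop}
\begin{pf}
By Lemma~\ref{alg}, $y_i$ is algebraic over $\CK\CM$. Let $\mu_i$ be its monic minimal polynomial,
of degree $d_i$. The $v_j$ with $j\ne i$ preserve $\CK\CM$ and annihilate $y_i$, so they annihilate
the coefficients of $\mu_i$. By Lemma~\ref{const}, these coefficients lie in $\CK\CM_i$.

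We claim that $y_i$ still has degree $d_i$ over $\CK\CM(y_j:j\ne i)$. Suppose instead that it
satisfies a monic equation of lower degree, with coefficients in $\CK\CM[y_j:j\ne i]$. Let $\rho$
be the restriction to a general slice $\{x_j=a_j,\ j\ne i\}$. It embeds the field
$E=\CK\CM_i(y_i)$. Restricting the equations $\mu_j(y_j)=0$, we see that
\[
\CK^+=\rho(\CK)(y_j:j\ne i)
\]
is algebraic over $\rho(\CK)$. Restricting the equation of lower degree, we see that $y_i$ has
degree less than $d_i$ over $\CK^+\CM_i$.

On the other hand, $E$ is regular over $\CK$. So $\rho(E)$ is regular over $\rho(\CK)$, and by (L2)
it is linearly disjoint from $\CK^+$. By (L1), $y_i$ has the same degree over $\CK^+\CM_i$ as over
$\rho(\CK)\CM_i$, namely $d_i$. This contradiction proves the claim.

The monomials $y_1^{e_1}\cdots y_n^{e_n}$ with $0\le e_i<d_i$ are therefore linearly independent
over $\CK\CM$. Put $\CM^0=\CM_1\cdots\CM_n$. The same monomials span $\CK\CF$ over $\CK\CM^0$. So
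$\CK\CF$ and $\CK\CM$ are linearly disjoint over $\CK\CM^0$. By Lemma~\ref{alg} and (L1), the fields
$\CK\CM^0$ and $\CM$ are linearly disjoint over $\CM^0$. Hence $\CK\CF$ and $\CM$ are linearly
disjoint over $\CM^0$. A last use of (L1) shows that $\CK\CF$ and $\CF\CM=\CR$ are linearly disjoint
over $\CF$. Since $\CK\CF\subset\CR$, we conclude that $\CK\CF=\CF$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{mom}]
By Proposition~\ref{split}, $H\in\CF$, so all the slopes lie in $\CF$. Put
$\CK_s=\CK\cap\CF_{J_s}$. Then $\CK_0=\kk$ and $\CK_r=\CK$. We work in the subsystem indexed by
$J_s$, in which $J_{s-1}$ is a maximal proper closed set, and put $\ka=\CK_{s-1}$.

If $|I_s|\ge2$, Proposition~\ref{rel} gives generators $K_j$, $j\in I_s$, of $\CK_s$ over $\ka$.
They satisfy \eqref{strel} and have an invertible Jacobian with respect to the $y_i$, $i\in I_s$.

Let $I_s=\{i\}$. As in Section~\ref{sec:st}, Lemma~\ref{const} gives $\CK_s\subset\ka\CF_i$. The
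germ $Y_i$ of Lemma~\ref{alg} is algebraic over $\CF$. It is a first integral and depends only on
the pairs indexed by $J_s$, so the coefficients of its minimal polynomial lie in $\CK_s$. As $Y_i$
depends on $y_i$, so does some element of $\CK_s$. Restriction to a general slice $x_i=a_i$ embeds
$\CK_s$ in $\ka(y_i)$. By L\"uroth's theorem $\CK_s=\ka(K_i)$, and necessarily
$\del K_i/\del y_i\ne0$. The inclusion $K_i\in\ka\CF_i$ is a relation \eqref{strel} with
$S_{ii}=1$.

By induction, $\CK_s=\kk(K_j:j\in J_s)$. This gives statements 1 and 2. The matrix
$[\del K_j/\del y_i]$ is block-triangular with invertible diagonal blocks.

Conversely, solving \eqref{tri} block by block shows that $K_j\in\CR$. The Jacobian of \eqref{tri}
with respect to the $K_j$ is block-triangular and invertible. So these are separation relations
\eqref{sep}, and every function of the $K_j$ is separable.
\end{pf}

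Combining this with the separability theorem of \cite{FP} and with Proposition~\ref{test}, we get a
criterion whose hypotheses can be checked in arbitrary cotangent coordinates.

\begin{cor}
On a cotangent bundle as above, let $H_1,\dots,H_n$, with $n\ge2$, be rational in the momenta and
independent along the fibres. Suppose that they commute for both Poisson brackets, and that at a
general point the matrices $F,X_{H_1}(F),\dots,X_{H_n}(F)$ have no nontrivial common invariant
subspace. Then, in each DN chart, the $H_j$ are rational functions of a \St\ basis that is itself
rational in the momenta. This basis is unique up to $PGL(n+1,\kk)$.
\end{cor}
\begin{pf}
A general linear combination $H$ of the $H_j$ satisfies the hypotheses of Theorem~\ref{mom}, with
$r=1$. Uniqueness follows from Theorem~\ref{main}, applied with the fields of all meromorphic \St\
functions.
\end{pf}

\section{Two examples without a \St\ basis}\label{sec:ex}

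Both examples have $n=2$, and $(x_i,y_i)$ are DN coordinates with $\lambda_i=x_i$. We use a
necessary condition that is a form of Lie's cubic condition for linearizable second order
equations.

Suppose that $\del R_2/\del y_1\ne0$, and that $(K_1,K_2)$ is a \St\ basis on some open set. Write
$x,y,R,v$ for $x_2,y_2,R_2,v_2$, and let $\mathbf r=(S_{21},S_{22},-U_2)$. The vectors $\mathbf r$,
$v\mathbf r$ and $v^2\mathbf r$ all annihilate $(K_1,K_2,1)$, so
\[
\det\bigl(\mathbf r,\ \mathbf r_x+R\,\mathbf r_y,\
\mathbf r_{xx}+2R\,\mathbf r_{xy}+R^2\mathbf r_{yy}+v(R)\,\mathbf r_y\bigr)=0 .
\]
The coefficient of $v(R)$ is $\det(\mathbf r,\mathbf r_x,\mathbf r_y)$. If it vanished identically,
the ratios of the entries of $\mathbf r$ would locally depend on a single function $t(x,y)$, and
$R=-t_x/t_y$ would not depend on $y_1$. Hence $v(R)$ is a polynomial in $R$, of degree at most
three, with coefficients depending on $(x,y)$.

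Now let the second separation relation be
\begin{equation}\label{par}
y=a+bx+b^2x^2,
\end{equation}
where $a,b$ are the Hamiltonians. Then $R=b+2b^2x$, and $z=v(R)=2b^2$ satisfies
\[
z=2(R-xz)^2 .
\]
For $x\ne0$, a comparison of degrees shows that no polynomial $z(R)$ solves this equation. So a
system containing the relation \eqref{par}, with $\del b/\del y_1\ne0$, has no \St\ basis on any
open set.

\begin{exa}\rm
Impose \eqref{par} on both pairs. Then
\[
(x_1+x_2)\,b^2+b=\frac{y_1-y_2}{x_1-x_2},\qquad a=y_1-bx_1-b^2x_1^2 .
\]
Each slope $R_i=b+2b^2x_i$ depends on both momenta, so the foliation is irreducible. Its
Hamiltonians lie in a quadratic extension of $\kk(x_1,x_2,y_1,y_2)$, and it has no \St\ basis. Thus
``rational'' cannot be replaced with ``algebraic'' in Theorems~\ref{main} and~\ref{mom}.
\end{exa}

\begin{exa}\rm
Take $y_1=b$ as the first relation, so that
\[
b=y_1,\qquad a=y_2-x_2y_1-x_2^2y_1^2 .
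\]
These Hamiltonians are polynomial, and $H=a$ satisfies the hypotheses of Theorem~\ref{mom}, with
$I_1=\{1\}$ and $I_2=\{2\}$. Again there is no \St\ basis. So irreducibility cannot be dropped from
Theorem~\ref{main}, and the triangular relations \eqref{tri} cannot in general be reduced to the
form \eqref{st}.
\end{exa}

\begin{thebibliography}{99}

\bibitem{Ben} S. Benenti, \emph{Separability in Riemannian manifolds}, SIGMA {\bf 12} (2016), 013.

\bibitem{Bl} M. B\l aszak, \emph{Bi-Hamiltonian representation of St\"ackel systems}, Phys. Rev. E
{\bf 79} (2009), 056607; arXiv:0904.2070.

\bibitem{En} F. Enriques, \emph{Una questione sulla linearit\`a dei sistemi di curve appartenenti ad
una superficie algebrica}, Rend. Accad. Lincei (5) {\bf 2} (1893).

\bibitem{EG} A. Esterov, G. Gusev, \emph{Systems of equations with a single solution}, J. Symbolic
Comput. {\bf 68} (2015), 116--130; arXiv:1211.6763.

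\bibitem{FP} G. Falqui, M. Pedroni, \emph{Separation of variables for bi-Hamiltonian systems}, Math.
Phys. Anal. Geom. {\bf 6} (2003), 139--179; arXiv:nlin/0204029.

\bibitem{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in
Mathematics 42, Birkh\"auser, 1983.

\bibitem{Kal} E. G. Kalnins, \emph{Separation of Variables for Riemannian Spaces of Constant
Curvature}, Longman, 1986.

\bibitem{Kl} S. L. Kleiman, \emph{The Picard scheme}, in: Fundamental Algebraic Geometry, Math.
Surveys Monogr. 123, Amer. Math. Soc., 2005.

\bibitem{Lang} S. Lang, \emph{Algebra}, revised third edition, Springer, 2002.

\bibitem{LC} T. Levi-Civita, \emph{Sulla integrazione della equazione di Hamilton--Jacobi per
separazione di variabili}, Math. Ann. {\bf 59} (1904), 383--397.

\bibitem{MMK} J. de D. Maniraguha, K. Marciniak, C. Kurujyibwami, \emph{Transforming St\"ackel
Hamiltonians of Benenti type to polynomial form}, arXiv:2101.00444.

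\bibitem{Mar} V. Martinusi, \emph{A Poisson-bracket operator for Hamiltonian separability: intrinsic
geometry and exact defects}, arXiv:2611.12015.

\bibitem{Rado} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. {\bf 13} (1942),
83--89.

\bibitem{Sie} C. L. Siegel, \emph{Meromorphe Funktionen auf kompakten analytischen
Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen (1955), 71--77.

\bibitem{Sk} E. K. Sklyanin, \emph{Separation of variables: new trends}, Progr. Theor. Phys. Suppl.
{\bf 118} (1995), 35--60.

\bibitem{TT} P. Tempesta, G. Tondo, \emph{Haantjes algebras of classical integrable systems}, Ann.
Mat. Pura Appl. {\bf 201} (2022), 57--90.

\end{thebibliography}
\end{document}
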